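\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ep}{\varepsilon}
\newcommand{\chib}{\overline{\chi}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Power Saving in Burgess's Bound\\ for All But a Few Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a prime $p$ and a non-principal character $\chi$ modulo $p$, put
\[S_\chi(N;H):=\sum_{N<n\le N+H}\chi(n).\]
Burgess \cite{bur1}, \cite{bur2} proved that
\begin{equation}\label{bb}
S_\chi(N;H)\ll_{\ep}H^{1/2}p^{3/16+\ep}
\end{equation}
for all integers $N$ and $H\ge 1$. This is the case $r=2$ of his bounds
$H^{1-1/r}p^{(r+1)/(4r^2)+\ep}$, and it is the strongest of them when
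$p^{11/24}\le H\le p^{5/8}$. For intervals in arbitrary position the
exponent $3/16$ has stood since 1962. We shall show that for every
prime $p$ it can be reduced, for all intervals at once, after
discarding a set of characters whose size is an arbitrarily small
power of $p$. Write
\[M(\chi):=\max_{N}\,\max_{H\ge 1}\,H^{-1/2}|S_\chi(N;H)|,\]
so that (\ref{bb}) reads $M(\chi)\ll_\ep p^{3/16+\ep}$.

\begin{theorem}\label{t1}
For any prime $p$ and any $\ep>0$ we have
\[\sum_{\substack{\chi\ ({\rm mod}\ p)\\ \chi\not=\chi_0}}M(\chi)^{148}
\ll_\ep \bigl(p^{3/16}\bigr)^{148}p^{\ep}.\]
In particular, for any $\eta>0$, all but $O_\ep(p^{148\eta+\ep})$
characters modulo $p$ satisfy
\[|S_\chi(N;H)|\le H^{1/2}p^{3/16-\eta}\]
for every $N$ and every $H\ge 1$.
\end{theorem}

Thus the sum over all $p-2$ characters obeys the bound that (\ref{bb})
gives for a single term. In this respect the result is related to
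Burgess's bound as the twelfth moment of the zeta-function \cite{hb12}
is related to Weyl's.

We may also allow many intervals for each character. Consider integers
$H$ and $N_1,\ldots,N_J$ such that
\begin{equation}\label{space}
0\le N_1<\ldots<N_J<p,\qquad N_{j+1}-N_j\ge H\quad(1\le j<J),
\end{equation}
and define
\[V(\chi):=\max\; H^{-2}\sum_{j=1}^J\max_{h\le H}|S_\chi(N_j;h)|^4,\]
where the outer maximum is over all such systems with
$p^{1/3}\le H\le p$.

\begin{theorem}\label{t2}
Let $\cR$ be any set of $R$ non-principal characters to a prime
modulus $p$. Then for any $\ep>0$ we have
\[\sum_{\chi\in\cR}V(\chi)\ll_\ep R^{36/37}p^{3/4+\ep}.\]
\end{theorem}

The closest earlier results concern one character at a time.
Heath-Brown \cite{hb} showed that Burgess's bounds extend to mean
values over points satisfying (\ref{space}). His theorem involves the
$3r$-th moment, and Shao \cite{shao} replaced this by the $2r$-th. For
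$r=2$ and prime moduli, Shao's estimate gives
$V(\chi)\ll_\ep p^{3/4+\ep}$, which is the case $R=1$ of Theorem
\ref{t2}. It follows from either paper that a given character has few
disjoint intervals of length $H$ on which (\ref{bb}) is nearly
attained. This leaves open the possibility that every character has
such an interval of its own. Averaging the fourth moment over $\chi$ by
orthogonality does something to restrict this, but for $H$ near
$p^{1/2}$ it still permits about $p^{3/4}$ extremal characters, where
Theorem \ref{t1} permits only $O_\ep(p^\ep)$. Montgomery and Vaughan
\cite{mv} estimated the moments over $\chi$ of
$\max_H|S_\chi(0;H)|$. That maximum has no weight $H^{-1/2}$, and their
result belongs with the P\'olya--Vinogradov inequality.

Much more is known when $N=0$, since one can then use $L$-functions.
The Weyl bound of Petrow and Young \cite{py} replaces $3/16$ by $1/6$
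for smoothed initial sums. The zero-free half-plane in \cite{oai} leads
to $S_\chi(0;H)\ll_\ep H^{7/8}p^\ep$, as is noted by Kerr, Punch and
Trudgian \cite{kpt}. These estimates do not extend to general $N$.
Work on Burgess's inequality itself, such as \cite{bmt} and \cite{kpt},
has been directed at the logarithmic factor concealed in $p^\ep$.

Our method has two limitations. It does not identify the exceptional
characters, and so gives no improvement of (\ref{bb}) for a prescribed
character such as the Legendre symbol. Nor does it apply to Burgess's
bounds with $r\ge 3$, so that it says nothing new about intervals of
length near $p^{1/4}$.

To prove (\ref{bb}) one passes to intervals of length $B$, with $B$
about $p^{1/4}$, and expands their fourth moment into $B^4$ complete
sums. Each of these is estimated separately by Weil's theorem. We
shall find cancellation between them. The complete sum attached to
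$(b_1,\ldots,b_4)$ is essentially $\chi(u)G_\chi(t)$, where $G_\chi$ is
a hypergeometric sum, $t$ is the cross-ratio of the $b_i$, and $u$ is a
ratio of two of their differences. There are roughly $B^3$ values of
$t$, which is considerably more than $p^{1/2}$. Moreover the functions
$G_\chi(t)$ behave independently as $\chi$ varies, by work of Katz
\cite{katz} and Deligne \cite{del}. We can therefore make a second
application of the high moment argument of Davenport and Erd\H{o}s
\cite{de} and Burgess, with $t$ as the long variable and with the
characters in the role usually played by the shifts. The factor
$\chi(u)$ is an obstacle here, because the pairs $(t,u)$ are too sparse
in $\F_p^2$ for such an argument. It is removed by a maximal
inequality, Lemma \ref{max}, in which the critical term is no larger
than it would be for fixed $u$.

The estimates for complete sums are in \S 2. In \S 3 we give a form of
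Burgess's method which bounds $V(\chi)$ in terms of the fourth moment
of a single short sum. The main step, carried out in \S 4, is the
following estimate for that moment. From now on $r$ will denote the
exponent in the second moment argument.

\begin{lemma}\label{main}
Let $r$ be a positive integer and let $\ep>0$. Suppose that $\cR$ is a
set of $R\ge 1$ non-principal characters modulo $p$, and that $B$ is an
integer with $p^{1/4}\le B\le p^{1/2}$. Then
\[\sum_{\chi\in\cR}\sum_{n=1}^p|S_\chi(n;B)|^4\ll_{\ep,r}
p^\ep R\left\{pB^2+p^{1/2}B^4
\left(\frac{pB}{R^r}+\frac{B}{p^{1/2}}\right)^{1/(2r)}\right\}.\]
\end{lemma}

All our assertions are trivial for bounded $p$, so we take $p$ to be
large. The value of $\ep$ may change from line to line by a constant
factor. We write $e_p(x)=\exp(2\pi ix/p)$, and $\overline{a}$ for the
inverse of $a$ modulo $p$.

\section{Mean-value Bounds for Complete Sums}

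We use Weil's theorem in the following form
\cite[Theorem 11.23]{ik}. If $\chi$ has order $d>1$, and if the monic
polynomial $f\in\F_p[x]$ has $m$ distinct roots and is not a $d$-th
power, then $|\sum_x\chi(f(x))|\le(m-1)p^{1/2}$.

For $\bb=(b_1,b_2,b_3,b_4)$ let
\[C_\chi(\bb):=\sum_{n=1}^p\chi\bigl((n+b_1)(n+b_2)\bigr)
\chib\bigl((n+b_3)(n+b_4)\bigr),\]
so that
\begin{equation}\label{expand}
\sum_{n=1}^p|S_\chi(n;h)|^4=\sum_{1\le b_1,\ldots,b_4\le h}C_\chi(\bb).
\end{equation}
Suppose that $h\le p$. If some value occurs exactly once among the
$b_i$ then $C_\chi(\bb)\ll p^{1/2}$, and there are only $O(h^2)$ other
quadruples. This gives the classical estimate below.

\begin{lemma}\label{weil}
If $\chi$ is non-principal and $1\le h\le p$ then
\[\sum_{n=1}^p|S_\chi(n;h)|^4\ll ph^2+p^{1/2}h^4.\]
\end{lemma}

For non-principal $\chi$ and $t\in\F_p\setminus\{0,1\}$ we now define
\[G_\chi(t):=\sum_{z\in\F_p}\chi\bigl(z(z-1)\bigr)\chib(z-t).\]
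Weil's theorem gives $|G_\chi(t)|\le 2p^{1/2}$. The substitution
$z\mapsto t/z$ inverts the function $z(z-1)/(z-t)$. Hence
$G_\chi=G_{\chib}$, and in particular $G_\chi(t)$ is real. Apart from
this relation the sums $G_\chi$ are independent, in the following
sense.

\begin{lemma}\label{indep}
Let $\chi_1,\ldots,\chi_k$ be non-principal characters modulo $p$, and
suppose that $\chi_1\not\in\{\chi_i,\chib_i\}$ for $2\le i\le k$. Then
\[\Bigl|\sum_{t\not=0,1}G_{\chi_1}(t)\cdots G_{\chi_k}(t)\Bigr|
\le 2^kp^{(k+1)/2}.\]
\end{lemma}

The proof follows the pattern explained by Fouvry, Kowalski and Michel
\cite{fkm}. We first note that
\begin{equation}\label{hyp}
\sum_{\substack{x_1,x_2,y_1,y_2\in\F_p^\times\\ x_1x_2=ty_1y_2}}
e_p(x_1+x_2-y_1-y_2)\chi(y_1)\chib(y_2)=pG_\chi(t).
\end{equation}
Indeed, if we put $x_1=ty_1/z$ and $x_2=zy_2$, the sums over $y_1$ and
$y_2$ become $\tau(\chi)\chib(t/z-1)$ and $\tau(\chib)\chi(z-1)$, and
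the Gauss sums satisfy $\tau(\chi)\tau(\chib)=\chi(-1)p$.

The left side of (\ref{hyp}) is Katz's hypergeometric sum for the two
disjoint lists of characters $(1,1)$ and $(\chib,\chi)$. Fix a prime
$\ell\not=p$, identify $\overline{\mathbb{Q}}_\ell$ with $\mathbb{C}$,
and let $U=\mathbb{P}^1\setminus\{0,1,\infty\}$ over $\F_p$. By
\cite[\S 8.2 and Theorem 8.4.2]{katz} there is a lisse $\ell$-adic
sheaf $\cH_\chi$ of rank 2 on $U$, with trace function $-pG_\chi(t)$,
such that
\begin{enumerate}
\item[(i)] $\cH_\chi$ is geometrically irreducible, pure of weight 3,
and tamely ramified at $0$, $1$ and $\infty$;
\item[(ii)] the local monodromy at $0$ is unipotent and non-trivial;
\item[(iii)] the local monodromy at $1$ fixes a non-zero vector; and
\item[(iv)] the semisimplification of the local monodromy at $\infty$
is the sum of the Kummer characters attached to $\chi$ and $\chib$.
\end{enumerate}

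A tame sheaf on the projective line with one point removed is
geometrically trivial. By (ii) and (iv) this applies to
$\det\cH_\chi$. The geometric monodromy group of $\cH_\chi$ is
therefore an irreducible algebraic subgroup of $\SL_2$ containing a
non-trivial unipotent element, and so is the whole of $\SL_2$. We also
see from (iii) that the local monodromy at 1 is unipotent.

Suppose that $\cH_\chi$ is geometrically isomorphic to
$\cH_\psi\otimes\cL$, with $\cL$ of rank one. Comparing eigenvalues
shows that $\cL$ is unramified at 0 and 1 and tame at $\infty$. Thus
$\cL$ is geometrically trivial, and (iv) yields
$\psi\in\{\chi,\chib\}$.

We now use the Goursat--Kolchin--Ribet criterion
\cite[Proposition 1.8.2]{katz}. For sheaves of rank 2 with geometric
monodromy group $\SL_2$, it states that if none is geometrically a rank
one twist of another then the geometric monodromy group of their direct
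sum is the full product of the groups $\SL_2$. Since
$G_\chi=G_{\chib}$, we may assume that any two of the $\chi_i$ which
are conjugate are equal, and we apply the criterion to the distinct
characters among them. It provides an element which acts as $-1$ on
$\cH_{\chi_1}$ and trivially on $\cH_{\chi_2},\ldots,\cH_{\chi_k}$.
Hence the tensor product $\cH_{\chi_1}\otimes\cdots\otimes\cH_{\chi_k}$
has no geometric coinvariants, so that its $H^2_c$ vanishes, as does
its $H^0_c$. It is tame of rank $2^k$ and $U$ has Euler characteristic
$-1$, whence $H^1_c$ has dimension $2^k$. By Deligne's theorem
\cite{del} the eigenvalues of Frobenius on $H^1_c$ have modulus at most
$p^{(3k+1)/2}$. Lemma \ref{indep} now follows from the trace formula on
dividing by $p^k$.

We can now prove the maximal inequality mentioned in the introduction.

\begin{lemma}\label{max}
Let $\cR$ be a set of $R\ge 1$ non-principal characters modulo $p$, and
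put
\[F(t):=\max_{u\in\F_p^\times}
\Bigl|\sum_{\chi\in\cR}\chi(u)G_\chi(t)\Bigr|.\]
Then for any positive integer $r$ we have
\[\sum_{t\not=0,1}F(t)^{2r}\ll_r p^r\bigl(p^2R^r+p^{1/2}R^{2r}\bigr).\]
\end{lemma}

For a fixed $u$, Lemma \ref{indep} would give
$p^r(pR^r+p^{1/2}R^{2r})$. Summing that bound over $u$ would lose a
factor $p$ in both terms. We can afford this in the first term, by
taking $r$ large, but not in the second.

For each character $\psi$ modulo $p$ let $\rho(\psi)$ be the number of
$r$-tuples from $\cR$ with $\chi_1\cdots\chi_r=\psi$, and set
\[A_\psi(t):=\sum_{\substack{\chi_1,\ldots,\chi_r\in\cR\\
\chi_1\cdots\chi_r=\psi}}G_{\chi_1}(t)\cdots G_{\chi_r}(t).\]
Then
\[\Bigl(\sum_{\chi\in\cR}\chi(u)G_\chi(t)\Bigr)^r
=\sum_\psi\psi(u)A_\psi(t).\]
We apply Cauchy's inequality with the weights
$w(\psi):=\rho(\psi)+R^r/p$, whose sum is at most $2R^r$. The result is
\begin{equation}\label{cauchy}
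F(t)^{2r}\le 2R^r\sum_\psi\frac{A_\psi(t)^2}{w(\psi)}.
\end{equation}

Call a $2r$-tuple from $\cR$ degenerate if each entry is equal or
conjugate to some other entry. There are $O_r(R^r)$ degenerate tuples
altogether. Let $\delta(\psi)$ be the number of them for which
$\chi_1\cdots\chi_r=\chi_{r+1}\cdots\chi_{2r}=\psi$. Using the bound
$|G_\chi(t)|\le 2p^{1/2}$ for degenerate tuples, and Lemma \ref{indep}
for the rest, we find that
\[\sum_{t\not=0,1}A_\psi(t)^2\ll_r
p^{r+1}\delta(\psi)+p^{r+1/2}\rho(\psi)^2.\]
However
\[\sum_\psi\frac{\delta(\psi)}{w(\psi)}\le
\frac{p}{R^r}\sum_\psi\delta(\psi)\ll_r p
\qquad\mbox{and}\qquad
\sum_\psi\frac{\rho(\psi)^2}{w(\psi)}\le\sum_\psi\rho(\psi)=R^r.\]
The lemma therefore follows on summing (\ref{cauchy}) over $t$.

\section{Burgess's Method}

In this section $\chi$ is a fixed non-principal character, and we write
$S(N;H)$ for $S_\chi(N;H)$. The ingredients are known ones. We use
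shifts by products $ab$ together with an iteration on the length, as in
Friedlander and Iwaniec \cite{fi} and \cite[\S 12.4]{ik}. The appeal to
Parseval's identity and the divisor bound is essentially Shao's
argument \cite[\S 3]{shao}.

\begin{lemma}\label{short}
Let $B\le p/4$ and $H\le p$ be positive integers. Then
\[\sum_{n=1}^p|S(n;H)|^4\ll_\ep
p^\ep\Bigl(\frac{H}{B}\Bigr)^3\sum_{n=1}^p|S(n;B)|^4
+H^2\bigl(p+p^{1/2}B^2\bigr).\]
\end{lemma}

When $H<4B$ this follows from Lemma \ref{weil}. To handle larger values
we write $\|\cdot\|$ for the $\ell^4$ norm of a function on $\F_p$, and
for real $H\ge 1$ we put
\[\Phi(H):=\max_{h\le H}\|S(\,\cdot\,;h)\|.\]
Suppose that $4B\le H\le p$. Let $A=[H/(4B)]$, and fix a positive
integer $h\le H$. For $1\le a\le A$ and $1\le b\le B$ we have
\[S(x;h)=S(x+ab;h)+S(x;ab)-S(x+h;ab),\]
and also
\[\sum_{b=1}^BS(x+ab;h)=\chi(a)\sum_{n=1}^hS(\overline{a}(x+n);B).\]
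On averaging over $a$ and $b$ we obtain
\begin{equation}\label{shift}
\|S(\,\cdot\,;h)\|\le\frac{H}{B}\|TS(\,\cdot\,;B)\|+2\Phi(H/4),
\end{equation}
where $T$ is the linear operator given by
\[Tf(x):=\frac{1}{AH}\sum_{a=1}^A\chi(a)\sum_{n=1}^h
f(\overline{a}(x+n)).\]

Suppose that $f$ has mean zero, with Fourier expansion
$f(x)=\sum_{m\not=0}\widehat{f}(m)e_p(mx)$. Then
\[\widehat{Tf}(m)=\frac{E(m)}{A}\sum_{a=1}^A\chi(a)\widehat{f}(am),
\qquad E(m):=\frac{1}{H}\sum_{n=1}^he_p(mn).\]
Cauchy's inequality now shows that
\[\sum_m|\widehat{Tf}(m)|^2\le
\frac{1}{A}\sum_{k\in\F_p^\times}|\widehat{f}(k)|^2
\sum_{\substack{a\le A,\ 0<|m|<p/2\\ am\equiv k\ ({\rm mod}\ p)}}
|E(m)|^2.\]
Here $|E(m)|\le\min\{1,p/(H|m|)\}$. By the divisor bound the inner sum
has $O_\ep(p^\ep(1+AL/p))$ terms with $|m|\le L$. Taking $L=2^ip/H$ for
$i=0,1,2,\ldots$ we see that the inner sum is
\[\ll_\ep p^\ep\sum_{i\ge 0}4^{-i}(1+2^iA/H)\ll_\ep p^\ep.\]

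Let $T_0$ be the operator which subtracts the mean value from a
function and then applies $T$. We have shown that $T_0$ has norm
$O_\ep(p^\ep A^{-1/2})$ on $\ell^2$, and its norm on $\ell^\infty$ is
at most 2. By the Riesz--Thorin theorem its norm on $\ell^4$ is
$O_\ep(p^\ep A^{-1/4})$. Since $S(\,\cdot\,;B)$ has mean zero and
$A\gg H/B$, it follows from (\ref{shift}) that
\[\Phi(H)\le c_\ep p^\ep(H/B)^{3/4}\|S(\,\cdot\,;B)\|+2\Phi(H/4)\]
for some constant $c_\ep$. We iterate this $k$ times, where
$B\le 4^{-k}H<4B$. As $2\cdot 4^{-3/4}<1$ and $2^k\le(H/B)^{1/2}$, we
conclude that
\[\Phi(H)\ll_\ep p^\ep(H/B)^{3/4}\|S(\,\cdot\,;B)\|
+(H/B)^{1/2}\Phi(4B).\]
Lemma \ref{weil} gives $\Phi(4B)^4\ll pB^2+p^{1/2}B^4$, and Lemma
\ref{short} follows.

The next lemma deals with the well-spaced points and the maximum over
$h$. It is a variant of the dyadic arguments of Gallagher and
Montgomery \cite{gm} and Heath-Brown \cite[\S 2]{hb}.

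\begin{lemma}\label{spaced}
If $1\le H\le p$ and (\ref{space}) holds, then
\[\sum_{j=1}^J\max_{h\le H}|S(N_j;h)|^4\ll
(\log p)^4\max_{1\le L\le H}\frac{1}{L}\sum_{n=1}^p|S(n;L)|^4.\]
\end{lemma}

Put $\sigma_L(n)=L^{-1}S(n-1;L)$. Then $\sigma_1(n)=\chi(n)$ and
$2\sigma_{2L}(n)=\sigma_L(n)+\sigma_L(n+L)$, whence
\[\sum_{N<n\le N+h}\bigl(\sigma_L(n)-\sigma_{2L}(n)\bigr)
=\frac12\sum_{N<n\le N+L}\sigma_L(n)
-\frac12\sum_{N+h<n\le N+h+L}\sigma_L(n).\]
Let $K$ be the power of 2 in $(H/2,H]$, and sum this identity over the
powers of 2 with $L<K$. The left side becomes
$S(N;h)-\sum_{N<n\le N+h}\sigma_K(n)$. Thus for $h\le H$ we have
expressed $S(N;h)$ in terms of at most two sums of $\sigma_L(n)$ for
each power $L\le K$ of 2, each sum running over at most $2L$ integers
in $(N,N+2H]$. Two applications of H\"older's inequality give
\[\max_{h\le H}|S(N;h)|^4\ll(\log p)^3\sum_{L=2^i\le K}\frac{1}{L}
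\sum_{N<n\le N+2H}|S(n-1;L)|^4.\]
The intervals $(N_j,N_j+2H]$ lie in $(0,3p]$ and contain no integer
more than twice, so that they cover each residue class at most 6 times.
Summing over $j$ proves the lemma.

By Lemmas \ref{short} and \ref{spaced} we have
\[H^{-2}\sum_{j=1}^J\max_{h\le H}|S(N_j;h)|^4\ll_\ep
p^\ep\Bigl\{B^{-3}\sum_{n=1}^p|S(n;B)|^4+\frac{p+p^{1/2}B^2}{H}\Bigr\}.\]
If $H\ge p^{1/3}$ and $B\le 2p^{5/18}$ the last fraction is $O(p/B)$.
Hence
\begin{equation}\label{big}
V(\chi)\ll_\ep p^\ep\Bigl\{B^{-3}\sum_{n=1}^p|S_\chi(n;B)|^4+pB^{-1}\Bigr\}
\qquad(1\le B\le 2p^{5/18}).
\end{equation}

\section{Estimating the Fourth Moment}

We now prove Lemma \ref{main}, starting from (\ref{expand}) with $h=B$.
There are $O(B^3)$ quadruples in which the $b_i$ are not all distinct.
By the remarks preceding Lemma \ref{weil} they contribute
$O(pB^2+p^{1/2}B^3)$ for each $\chi$, and this is $O(pB^2)$ since
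$B\le p^{1/2}$.

Suppose then that the $b_i$ are distinct. We define non-zero integers
\[X:=(b_3-b_2)(b_1-b_4),\qquad Y:=(b_1-b_2)(b_3-b_4),\]
which are coprime to $p$ and less than $B^2$ in absolute value, and
elements of $\F_p^\times$ by
\[t=t(\bb):=\frac{X}{Y},\qquad u=u(\bb):=\frac{b_1-b_2}{b_3-b_4}.\]
The M\"obius transformation
\[z=\frac{(b_3-b_2)(n+b_1)}{(b_1-b_2)(n+b_3)}\]
sends $n=-b_1,-b_2,-b_3,-b_4$ to $z=0,1,\infty,t$ respectively, so that
$t\not=0,1$. One has
\[z-1=\frac{(b_3-b_1)(n+b_2)}{(b_1-b_2)(n+b_3)},\qquad
z-t=\frac{(b_3-b_2)(b_3-b_1)(n+b_4)}{(b_1-b_2)(b_3-b_4)(n+b_3)},\]
and therefore
\[\frac{(n+b_1)(n+b_2)}{(n+b_3)(n+b_4)}=u\,\frac{z(z-1)}{z-t}.\]
As $n$ runs over $\F_p\setminus\{-b_3\}$ the variable $z$ takes every
value in $\F_p$ except the image of $n=\infty$, where both sides equal
1. It follows that
\begin{equation}\label{cross}
C_\chi(\bb)=\chi(u(\bb))G_\chi(t(\bb))-1.
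\end{equation}
The terms $-1$ contribute $O(B^4)$ to (\ref{expand}), which is again
$O(pB^2)$.

We need to know that the cross-ratios $t(\bb)$ do not coincide too
often. Set
\[D:=B^4/p\ge 1,\]
and let $\cB$ be the set of quadruples of distinct integers in $[1,B]$
for which $\gcd(X,Y)\le D$. Write
\[\nu(t):=\#\{\bb\in\cB:\,t(\bb)=t\}.\]

\begin{lemma}\label{count}
The number of quadruples of distinct integers in $[1,B]$ which are not
in $\cB$ is $O_\ep(p^{1/2+\ep}B^2)$. Moreover
\[\sum_t\nu(t)^2\ll_\ep p^{-1+\ep}B^9.\]
\end{lemma}

If $\gcd(X,Y)>D$ then one of the two factors $b_3-b_2$ and $b_1-b_4$ of
$X$ is divisible by some divisor of $Y$ exceeding $D^{1/2}$. There are
$O(B^3)$ choices for $b_1$, $b_2$ and $b_3-b_4$, and these determine
$Y$. The factor in question is non-zero and less than $B$ in absolute
value, so there are then $O_\ep(p^\ep BD^{-1/2})$ possibilities for it,
each of which determines $\bb$. The first assertion follows, since
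$B^4D^{-1/2}=p^{1/2}B^2$.

For the second assertion we fix $\bb\in\cB$, put $g=\gcd(X,Y)$, and
count the quadruples $\bb'\in\cB$ with $t(\bb')=t(\bb)$. The
corresponding integers $X',Y'$ satisfy
\[XY'-X'Y=kp\]
for some integer $k$ with $|k|\le 2D$. As $p\nmid g$ we must have
$g\mid k$, and as $g\le D$ there are $O(D/g)$ choices for $k$. Given
$k$, the equation determines $Y'$ modulo $|Y|/g$, so that there are
$O(gB^2/|Y|)$ choices for $Y'$. Each of them determines $X'$. Finally,
by the divisor bound, a pair of non-zero integers $X',Y'$ arises from
$O_\ep(p^\ep B)$ quadruples $\bb'$. Consequently
\[\sum_t\nu(t)^2\ll_\ep p^\ep DB^3
\sum_{\bb\in\cB}\frac{1}{|b_1-b_2|\,|b_3-b_4|}
\ll_\ep p^\ep DB^5(\log p)^2,\]
which completes the proof of Lemma \ref{count}.

Since $G_\chi(t)\ll p^{1/2}$, the quadruples of distinct integers
outside $\cB$ contribute $O_\ep(p^{1+\ep}B^2)$ to (\ref{expand}). We
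now sum over $\chi\in\cR$ and use (\ref{cross}) to obtain
\begin{eqnarray}\label{sum}
\sum_{\chi\in\cR}\sum_{n=1}^p|S_\chi(n;B)|^4
&=&\sum_{\bb\in\cB}\sum_{\chi\in\cR}\chi(u(\bb))G_\chi(t(\bb))
+O_\ep(p^{1+\ep}B^2R)\nonumber\\
&\ll_\ep&\sum_{t\not=0,1}\nu(t)F(t)+p^{1+\ep}B^2R,
\end{eqnarray}
with $F(t)$ as in Lemma \ref{max}. By H\"older's inequality,
\[\sum_t\nu(t)F(t)\le\Bigl(\sum_t\nu(t)\Bigr)^{1-1/r}
\Bigl(\sum_t\nu(t)^2\Bigr)^{1/(2r)}
\Bigl(\sum_tF(t)^{2r}\Bigr)^{1/(2r)}.\]
The first sum on the right is at most $B^4$, and the other two are
estimated by Lemmas \ref{count} and \ref{max}. Thus
\begin{eqnarray*}
\sum_t\nu(t)F(t)&\ll_{\ep,r}&p^{1/2+\ep}B^{4-4/r}(p^{-1}B^9)^{1/(2r)}
\bigl(p^2R^r+p^{1/2}R^{2r}\bigr)^{1/(2r)}\\
&=&p^{1/2+\ep}B^4R\left(\frac{pB}{R^r}+\frac{B}{p^{1/2}}\right)^{1/(2r)}.
\end{eqnarray*}
Together with (\ref{sum}) this proves Lemma \ref{main}.

\section{Deduction of the Theorems}

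We begin with Theorem \ref{t2}, where we may suppose that $R\ge 1$.
Write $R=p^{148\eta}$, so that $0\le\eta<1/148$. Our goal is then the
bound
\begin{equation}\label{goal}
\sum_{\chi\in\cR}V(\chi)\ll_\ep Rp^{3/4-4\eta+\ep}.
\end{equation}
Let $B$ be the least integer with $B\ge p^{1/4+4\eta}$. Since
$1/4+1/37<5/18$, this choice is admissible both in (\ref{big}) and in
Lemma \ref{main}.

If $\eta\le\ep$ then (\ref{big}) and Lemma \ref{weil} give
\[V(\chi)\ll_\ep p^\ep(pB^{-1}+p^{1/2}B)\ll p^{3/4+4\eta+\ep}
\le p^{3/4-4\eta+9\ep},\]
which is enough for (\ref{goal}). If $\eta>\ep$ we take
\[r:=\left[\frac{1}{64\eta}-\frac14\right].\]
Then $2\le r\le 1/(64\ep)$, so that constants depending on $r$ are
bounded in terms of $\ep$. From (\ref{big}) and Lemma \ref{main} we
have
\begin{equation}\label{last}
\sum_{\chi\in\cR}V(\chi)\ll_\ep Rp^\ep\left\{p^{3/4-4\eta}+
p^{3/4+4\eta}\bigl(p^{\alpha}+p^{\beta}\bigr)^{1/(2r)}\right\},
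\end{equation}
where
\[\alpha=\tfrac54+4\eta-148r\eta,\qquad\beta=-\tfrac14+4\eta.\]
The inequality $r\le 1/(64\eta)-1/4$ says precisely that
$\beta\le-16r\eta$. On the other hand $r+1>1/(64\eta)-1/4$, whence
$1<(64r+80)\eta$. As $r\ge 2$ it follows that
\[\tfrac54+4\eta<(80r+104)\eta\le 132r\eta,\]
so that $\alpha\le-16r\eta$ too. The second term in braces in
(\ref{last}) is therefore $O(p^{3/4-4\eta})$. This establishes
(\ref{goal}), and with it Theorem \ref{t2}.

For Theorem \ref{t1} we observe that $S_\chi(N;H)$ has period $p$ in
both $N$ and $H$. In the definition of $M(\chi)$ we may therefore
restrict to $0\le N<p$ and $H\le p$. Using the trivial bound
$|S_\chi(N;H)|\le H$ when $H<p^{1/3}$, we see that
\[M(\chi)^4\le V(\chi)+p^{2/3}.\]
Label the non-principal characters $\chi_1,\ldots,\chi_{p-2}$ so that
$M(\chi_i)$ is non-increasing, and apply Theorem \ref{t2} to the first
$R$ of them. Since $2/3<3/4-1/37$ we find that
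\[M(\chi_R)^4\ll_\ep R^{-1/37}p^{3/4+\ep}+p^{2/3}
\ll R^{-1/37}p^{3/4+\ep}.\]
On raising this to the power 37 and summing over $R$ we obtain
\[\sum_{\chi\not=\chi_0}M(\chi)^{148}\ll_\ep p^{111/4+37\ep}\log p.\]
As $111/4=148\cdot 3/16$, this is the first assertion of Theorem
\ref{t1}. The second follows because each character with
$M(\chi)>p^{3/16-\eta}$ contributes more than $p^{111/4-148\eta}$ to
the sum.

\end{document}
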